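# Triangles in $\mathbb F_q^2$, one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett, Iosevich and Pakianathan proved that, for primes $q\equiv3\pmod 4$, a set of more than $Cq^{7/4}$ points in $\mathbb F_q^2$ determines a positive proportion of all congruence classes of triangles. We give a self-contained one-page proof. It rests on the fact that two distinct orientation-preserving rigid motions agree at no more than one point. The same proof works for every odd prime power $q$ and gives the exponent $5/3$.

## 1. Introduction

Let $q$ be an odd prime power. Two $k$-tuples of points of $\mathbb F_q^2$ are *congruent* if a map $x\mapsto Ax+v$, with $A\in O_2(\mathbb F_q)$ and $v\in\mathbb F_q^2$, takes one to the other. For $E\subseteq\mathbb F_q^2$, let $T_2(E)$ be the set of congruence classes of triples in $E^3$. The main theorem of [1] is the following.

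**Theorem A** (Bennett–Iosevich–Pakianathan). *Let $q\equiv3\pmod4$ be prime, and let $|E|>C_1q^{7/4}$ with $C_1>2^{1/4}$. Then $|T_2(E)|\ge C_2q^3$, where $C_2>0$ depends only on $C_1$.*

### Previous results and proofs

The original proof uses the Elekes–Sharir parametrization, a point–line incidence bound in $\mathbb F_q^3$ derived from Vinh's theorem [10], and the Iosevich–Rudnev distance estimate [4].

The best exponent I know of is $8/5$, due to Bennett, Hart, Iosevich, Pakianathan and Rudnev [2]; see [8] for a recent account. It relies on a Fourier restriction estimate for circles. Without that estimate their argument gives $5/3$, and this is the simplest earlier proof of Theorem A that I know. It has three stages:

1. Count pairs of congruent triangles, reducing the problem to the third moment of the overlap function $g\mapsto|E\cap gE|$.
2. Reduce that third moment to a variance by a Taylor inequality.
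3. Bound the variance by computing the Fourier transform of the overlap function, summing over circles of frequencies, and applying Plancherel's identity.

McDonald [5] extended this argument to larger configurations. Pham [7] reproved and refined these results using the point–motion incidence theorems of Pham and Yoo [9].

### What is new

We choose a random triangle one vertex at a time, and keep the motions that send all the vertices chosen so far into $E$. A single counting lemma shows that some motion usually survives. The proof needs no Fourier analysis, third moment or count of congruent pairs, and it quotes no incidence or distance theorem.

Write $s=|SO_2(\mathbb F_q)|$. This is $q+1$ if $q\equiv3\pmod4$, and $q-1$ otherwise.

**Theorem B.** *Let $q$ be an odd prime power, let $E\subseteq\mathbb F_q^2$ have density $\delta=|E|/q^2>0$, and let $k\ge1$. A uniformly random $k$-tuple of points of $\mathbb F_q^2$ is congruent to a tuple in $E^k$ with probability at least*
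$$1-\frac1{s\delta^k}.$$

This gives Theorem A with $C_2=3/16$, with no exceptional small primes. The contribution is the proof, together with this explicit bound. The record exponent $8/5$ is not improved.

The counting lemma uses a standard device, the collision count behind the leftover hash lemma [3] and behind Murphy and Petridis's proof [6] of Vinh's theorem. The point here is that it applies directly to any set of orientation-preserving motions, so it can be iterated.

## 2. The proof

Put $N=q^2$. Let $G$ be the group of the $sN$ maps
$$x\mapsto Ax+v,\qquad A=\begin{pmatrix}a&-b\\ b&a\end{pmatrix},\quad a^2+b^2=1,\quad v\in\mathbb F_q^2 .$$
(To check the value of $s$, note that a solution $(a,b)\ne(1,0)$ has $a\neq1$. Substituting $b=r(1-a)$ gives $(r^2+1)(1-a)=2$, so there is one such solution for each $r$ with $r^2\ne-1$.)

A nonzero translation has no fixed point. If $A\ne I$, then $\det(A-I)=2(1-a)\ne0$, so $x\mapsto Ax+v$ has exactly one fixed point. Applying this to $h^{-1}g$ gives
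$$\text{distinct } g,h\in G \text{ agree at no more than one point.}\tag{$*$}$$

**Lemma.** *Let $R\subseteq G$ have $m$ elements, let $x\in\mathbb F_q^2$ be uniformly random, and let $Z=|\{g\in R: g(x)\in E\}|$. Then*
$$\mathbb E Z=\delta m,\qquad \operatorname{Var}Z\le N\delta(1-\delta)\,m .$$

*Proof.* Each $g(x)$ is uniformly distributed, so $\mathbb EZ=\delta m$.

Let $c(y)=|\{g\in R:g(x)=y\}|$. Then $\sum_yc(y)=m$, and $\sum_y c(y)^2$ counts the pairs $(g,h)\in R^2$ that agree at $x$. By $(*)$, a pair with $g\ne h$ does so with probability at most $1/N$. Hence
$$\mathbb E\sum_y\Big(c(y)-\frac mN\Big)^2=\mathbb E\sum_yc(y)^2-\frac{m^2}N\le m .$$
Now apply the Cauchy–Schwarz inequality to
$$Z-\delta m=\sum_y\big(1_E(y)-\delta\big)\Big(c(y)-\frac mN\Big),$$
using $\sum_y(1_E(y)-\delta)^2=N\delta(1-\delta)$, and take expectations. $\square$

*Proof of Theorem B.* Choose $x_1,\dots,x_k\in\mathbb F_q^2$ independently and uniformly, and put
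$$Z_j=|\{g\in G:\ g(x_1),\dots,g(x_j)\in E\}|,\qquad \mu_j=\mathbb EZ_j=\delta^jsN .$$
We claim that $\operatorname{Var}Z_j\le N\mu_j$. This holds for $j=0$, since $Z_0=|G|$ is constant.

For $j\ge1$, condition on $x_1,\dots,x_{j-1}$ and apply the Lemma to the $Z_{j-1}$ surviving motions. The conditional mean of $Z_j$ is $\delta Z_{j-1}$, and its conditional variance is at most $N\delta(1-\delta)Z_{j-1}$. By the law of total variance and induction,
$$\operatorname{Var}Z_j\le\delta^2\operatorname{Var}Z_{j-1}+N\delta(1-\delta)\mu_{j-1}\le N\delta\mu_{j-1}=N\mu_j .$$
Chebyshev's inequality now gives
$$\mathbb P(Z_k=0)\le\frac{\operatorname{Var}Z_k}{\mu_k^2}\le\frac N{\mu_k}=\frac1{s\delta^k}.$$
If $Z_k>0$, then some motion takes $(x_1,\dots,x_k)$ into $E^k$. $\square$

*Proof of Theorem A.* Here $s=q+1$ and $\delta>(2/q)^{1/4}$, so $s\delta^3>(8q)^{1/4}>2$. By Theorem B, at least half of the $q^6$ triples in the plane are congruent to a triple in $E^3$. A congruence class contains at most $|O_2(\mathbb F_q)|\,q^2=2sq^2$ triples. Since $s\le q+1\le 4q/3$,
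$$|T_2(E)|\ge\frac{q^6/2}{2sq^2}\ge\frac3{16}\,q^3.\qquad\square$$

## 3. Further consequences

These are not needed for Theorem A.

**The exponent $5/3$ for all odd $q$.** The last count used only $s\delta^3\ge2$ and $s\le 4q/3$. For every odd $q$ we have $2q/3\le s\le 4q/3$, so
$$|E|\ge\tfrac32\,q^{5/3}\quad\Longrightarrow\quad|T_2(E)|\ge\tfrac3{16}\,q^3 .$$

**Non-collinear or unordered triangles.** A random triple is collinear with probability at most $q^{-2}+q^{-1}\le4/9$. So if $s\delta^3\ge2$, at least $q^6/18$ non-collinear triples have a congruent copy in $E$. Theorem A therefore holds with $C_2=1/48$ if collinear triples are excluded. Forgetting the order of the vertices costs at most a further factor of $6$.

**Almost all triangles.** An affine map fixing three non-collinear points is the identity. Hence all classes of non-collinear triples have the same size, $2sq^2$, and together they contain at least $5/9$ of all triples. By Theorem B, the proportion of these classes that $E$ misses is at most
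$$\frac95\cdot\frac1{s\delta^3}\le\frac{3q^5}{|E|^3}.$$
This tends to $0$ whenever $|E|/q^{5/3}\to\infty$. In particular, under the hypothesis of Theorem A, the set $E$ determines all but an $O(q^{-1/4})$ proportion of the classes of non-collinear triangles.
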